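\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Velocity threshold of the oscillatory crack instability
in strongly quenched plates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The linear stability of a straight crack in a quenched strip is analyzed,
keeping the finite width $W$ and the whole memory of the crack path.
It is proved that a crack driven at a velocity $v\le D/W$, where $D$ is the
thermal diffusivity, is stable at every temperature difference above an
explicit bound. This holds for the principle of local symmetry and for its
generalization with an arbitrary relaxation length. When that length is
small or zero, a strongly quenched crack loses stability to an oscillation
at a velocity between $D/W$ and $6D/W$, with a wavelength of order $W$.
A sufficiently gradual temperature profile is shown to suppress the
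instability at all temperature differences.
\end{abstract}

\maketitle

A crack in a brittle plate can choose a wavy path even when it moves far
more slowly than sound. The standard example is the experiment of Yuse and
Sano \cite{Yuse}, in which a glass strip of width $W$ is lowered at a
velocity $v$ into a bath colder by $\delta T$. Sasa and Sekimoto
\cite{Sasa} described the onset of waviness as a Hopf bifurcation and
computed the critical $\delta T$. They retained only the position and slope
of the tip, and used the weight function of an infinite plate. Both
approximations have since been removed, and the threshold is known
numerically over a range of velocities \cite{Bahr,Pham,Corson}. It rises as
$v$ decreases, which suggests that any slow crack is wavy once the quench is
strong enough. In this letter we prove the contrary for the full linear
problem. A slow crack in a strong quench is stable, and oscillation sets in
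at a velocity which does not vanish as $\delta T\to\infty$.

We measure lengths in units of $W/2$ and stresses in units of
$E\alpha\delta T$, where $E$ is the Young modulus and $\alpha$ the thermal
expansion coefficient. The strip $|y|<1$ is under plane stress. The crack
occupies $x<0$, and its faces and the edges of the strip are free of
traction. With the bath surface at $x=-l$, the reduced temperature is
\begin{equation}
T=\theta(x+l)\,\bigl(1-e^{-P(x+l)}\bigr),\qquad P=\mu/2 .
\label{temp}
\end{equation}
The control parameters are those of Ref.~\cite{Sasa}, namely $\mu=Wv/D$ and
$R=E\alpha\delta T\,W^{1/2}/K_I^c$, where $D$ is the thermal diffusivity and
$K_I^c$ the toughness. Let $K(l)$ be the mode I stress intensity factor of
the centered straight crack. The Griffith condition is $K(l)=\sqrt2/R$.
By \emph{the straight crack} we mean the largest root $l$, which is the
foremost position of arrest.

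A small deflection $y=h(x)$ leaves $K$, and hence $l$, unchanged to first
order. At the tip we impose
\begin{equation}
r_0Kh''=-K_{II},\qquad r_0\ge0 .
\label{law}
\end{equation}
For $r_0>0$ this is the law of Refs.~\cite{Sasa,Hodgdon}, and for $r_0=0$ it
is the principle of local symmetry \cite{Goldstein}. We call the straight
crack stable if no path $h\propto e^{sx}$ with ${\rm Re}\,s\ge0$ solves
(\ref{law}), and unstable if one with ${\rm Re}\,s>0$ does. We will prove
four statements.
\begin{enumerate}
\item[(i)] If $0<\mu\le1$ and $R\ge400/\mu^2$, the straight crack is stable
for every $r_0\ge0$.
\item[(ii)] If $6\le\mu\le8.4$ and $r_0\le1/200$, it is unstable for all
sufficiently large $R$.
\item[(iii)] Let $r_0\le1/200$ and let $R$ be sufficiently large. When $\mu$
is raised from 1, instability begins at a value $1<\mu_c(R)<6$, through a
pair of roots $s=\pm i\omega$. The wavenumber $\omega$ lies between two
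positive constants independent of $R$.
\item[(iv)] Let (\ref{temp}) be replaced by $T=[1+\tanh\eta(x+l)]/2$, with
$\eta>0$ sufficiently small. Then the straight crack is stable for every
$r_0\ge0$ and every $R$ at which it exists.
\end{enumerate}

Let us first see what has to be estimated. As derived below, the shear
intensity factor has the form
\begin{equation}
K_{II}=\Lambda_0h(0)+\frac K2h'(0)
-\int_0^\infty[h(0)-h(-r)]\,\sigma(r)w(r)\,dr .
\label{k2}
\end{equation}
Here $\sigma(r)$ is the stress $\sigma_{xx}$ on the faces of the straight
crack at a distance $r$ behind the tip, and $w$ is a weight function of the
strip. The growth rates are therefore the zeros of
\begin{equation}
\chi(s)=r_0Ks^2+\frac K2s+\Lambda_0
-\int_0^\infty(1-e^{-sr})\,\sigma w\,dr .
\label{chi}
\end{equation}
For ${\rm Re}\,s\ge0$ we have $|1-e^{-sr}|\le|s|r$. Hence $\chi(0)>0$, and
${\rm Re}[\chi(s)/s]>0$ in the rest of this half-plane, provided that
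\begin{equation}
\Lambda_0>0,\qquad \int_0^\infty r\,|\sigma w|\,dr<\frac K2 .
\label{crit}
\end{equation}
These two conditions guarantee stability for every $r_0\ge0$. Without the
absolute value they would be the `translation' and `tilt' conditions of the
Markov approximation \cite{Sasa}.

We now derive (\ref{k2}), together with expressions for $K$, $\sigma$,
$\Lambda_0$ and $w$. The Airy function obeys $\nabla^4\phi=p$ with
$p=-T''$, and $\phi=\partial_n\phi=0$ on all boundaries. We use the
transform $\tilde f(z)=\int f(x)e^{zx}dx$ with $z=ik$, and write
$S=\sinh k$, $C=\cosh k$ and $\Delta=S^2-k^2$. In the half strip $0<y<1$,
with $\phi(x,1)=0$, put $a=\phi(x,0)$, $b=\phi_y(x,0)$ and $c=\phi_y(x,1)$.
Solving the ordinary differential equation in $y$ gives, for $b=c=0$,
\begin{equation}
\tilde\phi_{yyy}(0)=M\tilde a-g\tilde p,\qquad
\tilde\phi_{yy}(0)=q\tilde p-(k^2+Q)\tilde a,\qquad
\tilde\phi_{yy}(1)=q\tilde p+Y\tilde a,
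\label{even}
\end{equation}
and, for $a=p=0$,
\begin{equation}
\tilde\phi_{yy}(0)=-N\tilde b-J\tilde c .
\label{odd}
\end{equation}
The kernels are
\begin{gather}
M=\frac{2k^3(SC+k)}{\Delta},\quad N=\frac{2k(SC-k)}{\Delta},\quad
Q=\frac{2k^4}{\Delta},\quad Y=\frac{2k^3S}{\Delta},\nonumber\\
J=\frac{2k(kC-S)}{\Delta},\quad g=\frac{2(C-1)}{k(S+k)},\quad
q=\frac{S-k}{k^2(S+k)} .
\end{gather}
We also need $U=M/N$ and $V=YJ/N$. When a kernel carries an argument $z$ or
$\lambda$, we mean $k=-iz$ or $k=-i\lambda$. For example,
\begin{equation}
g(\lambda)=\frac{2(1-\cos\lambda)}{\lambda(\lambda+\sin\lambda)},\quad
q(\lambda)=\frac{\lambda-\sin\lambda}{\lambda^2(\lambda+\sin\lambda)},\quad
(qJ)(\lambda)=\frac{2(\sin\lambda-\lambda\cos\lambda)}
{\lambda(\lambda+\sin\lambda)^2}.
\label{trig}
\end{equation}

A positive even kernel $X$ factorizes as $X_+(z)X_+(-z)$, where $X_+$ is
analytic and nonzero for ${\rm Re}\,z>0$ and
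\begin{equation}
\ln X_+(z)=\frac z\pi\int_0^\infty\frac{\ln X\,dk}{k^2+z^2},\qquad
\ln|X_+(x+iy)|^2=\frac1\pi\int_{-\infty}^\infty
\frac{x\ln X\,dk}{x^2+(y-k)^2}.
\label{poisson}
\end{equation}
We put $m=M_+$, $n=N_+$ and $u=U_+=m/n$. Then $n(0)=2$, while
$n\simeq\sqrt{2z}$ and $m\simeq\sqrt2z^{3/2}$ for large $z$.

The continuation $n(z)=N(z)/n(-z)$ has poles at zeros of
$\Delta(z)=z^2-\sin^2z$. These are the classical Papkovich--Fadle roots
\cite{Roots}. Apart from $z=0$ they are simple, and they are $\pm z_j$ and
$\pm\bar z_j$, with $z_j=x_j+iy_j$ and $j\pi<x_j<(j+\frac12)\pi$ for
$j\ge1$. The tabulated values are $x_1=4.212$, $x_2=7.498$ and $x_3=10.713$.
We have $x_j>(j+0.4)\pi$ for $j\ge3$; for $j\ge4$ this follows from
$|\cos x_j|=y_j/\sinh y_j$ and $\cosh y_j\ge x_j$. Since $N=z\Delta'/\Delta$,
the residue of $n$ at $-z_j$ is $-z_j/n(z_j)$. Moreover $n=O(|z|^{1/2})$ on
the squares with corners $j\pi(\pm1\pm i)$. The partial fraction expansion of
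$n$ can thus be written as
\begin{equation}
n(z)=2+\int_0^\infty(1-e^{-zr})\,w(r)\,dr,\qquad
w(r)=2\,{\rm Re}\sum_{j\ge1}\frac{z_j}{n(z_j)}\,e^{-z_jr},
\label{weight}
\end{equation}
for ${\rm Re}\,z>-x_1$.

For the straight crack, $a=0$ on $x<0$ and $\phi_{yyy}(x,0)=0$ on $x>0$.
We divide the first relation of (\ref{even}) by $m(z)$ and make the
Wiener--Hopf splitting. No entire function can be added, because
$a\propto x^{3/2}$ at the tip. With $\kappa=g/m$, the result is
\begin{equation}
\tilde a(z)=\frac1{m(-z)}
\left\langle\frac{\kappa(\lambda)}{\lambda-z}\right\rangle,\qquad
\langle G\rangle\equiv\int\frac{d\lambda}{2\pi i}\,
\tilde p(\lambda)\,G(\lambda),
\label{a}
\end{equation}
where the path runs upward just to the right of the imaginary axis. From
$a''\simeq K/\sqrt{2\pi x}$ and the second relation of (\ref{even}) we get
\begin{equation}
K=\langle\kappa\rangle,\quad
\sigma(r)=\langle q e^{\lambda r}-\kappa F\rangle,\quad
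F(r,\lambda)=\int_{-\infty}^\infty\frac{dk}{2\pi}\,
\frac{Q\,e^{ikr}}{m(-ik)(\lambda-ik)} .
\label{ks}
\end{equation}
The term $k^2\tilde a$ does not contribute behind the tip.

For the deflected crack we place the origin at the displaced tip. The crack
is then at $y=h(x)-h(0)$, and the edges are at $y=\pm1-h(0)$. The first-order
correction to $\phi$ is odd in $y$. Expanding the boundary conditions shows
that it has $a=p=0$ and
\begin{equation}
c=h(0)\,\sigma_e(x),\qquad b(-r)=[h(0)-h(-r)]\,\sigma(r)\quad(r>0),
\end{equation}
where $\sigma_e$ is the unperturbed $\sigma_{xx}$ on the edge. Ahead of the
tip the correction has $\phi_{yy}(x,0)=0$. Its singular part is a mode II
field plus the rotation of the mode I field by the angle $h'(0)$, so that
$b\simeq-[2K_{II}-Kh'(0)]\sqrt{x/2\pi}$ as $x\to+0$ \cite{Cotterell}.

Let $b_\pm$ be the restrictions of $b$ to $\pm x>0$. Dividing (\ref{odd}) by
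$n(z)$ and splitting, we find that $-n(-z)\tilde b_+$ is the transform of the
restriction to $x>0$ of the function $\psi$ defined by
$\tilde\psi=n(-z)\tilde b_-+J\tilde c/n(z)$. The limit $z\to-\infty$ then
gives $K_{II}-Kh'(0)/2=\psi(0)$. By (\ref{weight}) and $b(0)=0$, the first
term of $\tilde\psi$ contributes $-\int_0^\infty b(-r)w\,dr$ to $\psi(0)$.
By (\ref{even}) and (\ref{a}), the second contributes $\Lambda_0h(0)$, with
\begin{equation}
\Lambda_0=\left\langle\frac{qJ}{n}+\kappa A\right\rangle,\qquad
A(\lambda)=\int_{-\infty}^\infty\frac{dk}{2\pi}\,
\frac{V}{u(-ik)(\lambda-ik)} .
\label{l0}
\end{equation}
This establishes (\ref{k2}).

The factors $m$ and $n$ are not elementary, but only their moduli will be
needed. By (\ref{poisson}), an inequality between two kernels carries over
to the moduli of their factors. We therefore collect some inequalities for
real $k\ge0$, based on the series
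\begin{align}
f&=\frac{3\Delta}{k^4}=\sum_{j\ge0}\frac{24\cdot4^jk^{2j}}{(2j+4)!}
=1+\frac{2k^2}{15}+\frac{k^4}{105}+\cdots,\nonumber\\
f_1&=\frac{3(kC-S)}{k^3}=\sum_{j\ge0}\frac{6(j+1)k^{2j}}{(2j+3)!}
=1+\frac{k^2}{10}+\cdots,\\
f_2&=\frac{3(SC-k)}{2k^3}=\sum_{j\ge0}\frac{6\cdot4^jk^{2j}}{(2j+3)!}
=1+\frac{k^2}5+\frac{2k^4}{105}+\cdots.\nonumber
\end{align}
In $f$ and $f_2$ the ratio of successive coefficients decreases. In
particular $1-k^2/5\le1/f_2\le1/(1+k^2/5)$, and $U=k^2+3/f_2$ gives the first
half of
\begin{equation}
\max(3,k^2)\le U\le\frac{k^4+5k^2+15}{k^2+5}\le k^2+3,\qquad
\max(4,2k)\le N\le2\sqrt{k^2+4}.
\label{un}
\end{equation}
The lower bounds on $N$ follow from $N=4+kf'/f$ and
$N-2k=k(1-2k+2k^2-e^{-2k})/\Delta$. For the upper bound, note that $N$ lies
below $B=2\sqrt{k^2+4}$ at small $k>0$, and that $kN'=N-N^2+4k^2+2Q$ with
$Q=6/f\le6$. At a first contact with $B$ we would have
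$kN'\le B-4<B-16/B=kB'$, which is impossible.

Factorizing the bounds in (\ref{un}), we obtain for real $x\ge0$
\begin{equation}
\sqrt3\le u(x)\le x+\sqrt3,\qquad
m(x)\le\sqrt{2x+4}\;\frac{x^2+3.571x+3.873}{x+2.236}.
\label{upper}
\end{equation}
We also have $M\ge\max(12,2k^3)$, so $|m|\ge\sqrt{12}$ and $|n|\ge2$ in the
right half-plane. Sharper lower bounds come from Jensen's inequality in
(\ref{poisson}), since the weight $\max(0,\ln(k_0/|k|))$ has mass $2k_0$ and
variance $k_0^2/9$. With $x={\rm Re}\,z>0$, they are
\begin{equation}
|n(z)|^2\ge2|z|\exp\frac{4x}{\pi(|z|^2+4/9)},\qquad
|m(z)|^2\ge2|z|^3\exp\frac{6^{4/3}x}{\pi(|z|^2+6^{2/3}/9)} .
\label{lower}
\end{equation}
At a root $z_j$ we have $|z_j|^2\ge\sinh^2y_j\ge y_j^2+y_j^4/3$, so that
$y_j^2\le\sqrt3x_j$ and $\ln(|z_j|/x_j)\le\sqrt3/(2x_j)$. For $x_j\ge4.2$
this is less than the first exponent in (\ref{lower}). Thus
$|n(z_j)|^2\ge2|z_j|^2/x_j$, and
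\begin{equation}
|w(r)|\le\sum_{j\ge1}\sqrt{2x_j}\,e^{-x_jr}.
\label{wb}
\end{equation}

Next we bound $F$ and $A$ for real $\lambda>0$. In the spirit of Koiter's
substitution of kernels \cite{Koiter}, we compare $Q$ with
$Q_a=6/(1+k^2/\beta^2)$, where $\beta^2=15/2$. Term by term,
$0\le f-1-2k^2/15\le k^4f/105$. Together with $Q_a\le3\beta/k$ this gives
$0\le Q_a-Q\le(3\beta/k)\min(1,k^4/105)$. The contribution of $Q_a$ to $F$ is
the residue at $ik=-\beta$. Therefore
\begin{gather}
F_a=\frac{3\beta\,e^{-\beta r}}{m(\beta)(\beta+\lambda)},\qquad
11.7\le m(\beta)\le13.1,\nonumber\\
|F-F_a|\le\frac1\pi\int_0^\infty\frac{Q_a-Q}{\sqrt2\,k^{5/2}}\,dk
\le\frac{3\beta}{\sqrt2\,\pi}\cdot\frac{16}{15}\cdot105^{-5/8}<0.108,
\label{fb}
\end{gather}
where the bounds on $m(\beta)$ come from (\ref{upper}) and (\ref{lower}).

For $A$ we write $V=3(S/kf)(f_1/f_2)$. Comparison of coefficients gives
$1-k^2/10\le f_1/f_2\le1$. The series of $S/k-f$ is $k^2/30$ followed by
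negative terms, and its sum is still positive at $k^2=8$, where $S/k=2.980$
and $f=2.956$. Hence $S/kf\ge1$ for $k^2\le8$, while
$S/kf\le1+k^2/(30f)\le5/4$ for all $k$. It follows that $|V-3|\le0.3k^2$ for
$k^2\le8$, and $|V-3|\le3$ everywhere. In (\ref{l0}) we may replace $V$ by
$V-3$, since a constant gives zero when the path is closed in
${\rm Re}\,z<0$. Using $|u(-ik)|^2=U\ge\max(3,k^2)$, we get
\begin{equation}
|A|\le\frac1\pi\left[0.15\sqrt3+0.3(\sqrt8-\sqrt3)+\frac3{\sqrt8}\right]
<0.53 .
\label{ab}
\end{equation}

A strong quench pushes the tip far into the exponential tail of the
temperature. We therefore first treat the pure load $p=e^{-\lambda x}$ with
$0<\lambda<x_1$, which amounts to replacing $\langle G\rangle$ by
$G(\lambda)$. Then
\begin{gather}
\sigma/K=\rho e^{\lambda r}-F,\qquad \Lambda_0/K=u\,t+A,\label{tail}\\
\rho=m(\lambda)\,\frac{\lambda-\sin\lambda}{2\lambda(1-\cos\lambda)},\qquad
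t=\frac{\sin\lambda-\lambda\cos\lambda}
{(1-\cos\lambda)(\lambda+\sin\lambda)} .\nonumber
\end{gather}
The relation $n(-\lambda)=N(\lambda)/n(\lambda)$ gives
$\rho\,n(-\lambda)=u(1-t)$. With (\ref{weight}), the dispersion function
becomes
\begin{equation}
\frac{\chi(s)}K=r_0s^2+\frac s2+u(\lambda)+A(\lambda)-\rho\,n(s-\lambda)
+\int_0^\infty(1-e^{-sr})Fw\,dr .
\label{limit}
\end{equation}
The amplitude of the load has dropped out. In the tail, a larger $\delta T$
only moves the tip forward to a place where it sees the same stresses.

We need three properties of this problem. The first concerns translation.
The function
$3(\sin\lambda-\lambda\cos\lambda)-(1-\cos\lambda)(\lambda+\sin\lambda)$
vanishes at zero and has the derivative
$2\sin\lambda\,(\lambda-\sin\lambda)$. Hence $t\ge1/3$ on $(0,\pi]$, and
\begin{equation}
\Lambda_0/K\ge1/\sqrt3-0.53>0.047\qquad(0<\lambda\le\pi).
\label{p1}
\end{equation}

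Second, let $\lambda\le1/2$. Taylor's formula places $\rho/m$ between
$(1-\lambda^2/20)/6$ and $1/(6-\lambda^2/2)$. Since
$\sqrt{12}\le m(\lambda)\le4.83$, we have $0.569\le\rho\le0.823$. From
(\ref{fb}), $0.193\le e^{\beta r}F_a\le0.257$. Consequently
\begin{equation}
0.2<\sigma/K\le0.823\,e^{r/2}-0.193\,e^{-\beta r}+0.108 .
\label{sb}
\end{equation}
By (\ref{wb}), $K^{-1}\int r|\sigma w|\,dr\le\sum_j\Phi(x_j)$, where
\begin{equation}
\Phi(x)=\sqrt{2x}\left[\frac{0.823}{(x-1/2)^2}-\frac{0.193}{(x+\beta)^2}
+\frac{0.108}{x^2}\right].
\end{equation}
This function is decreasing and convex for $x\ge4$. Indeed, it is a positive
superposition of $\sqrt x/(x-1/2)^2$, $x^{-3/2}$ and $\sqrt x/(x+\xi)^3$ with
$-1/2\le\xi\le\beta$, each of which has both properties. The terms $j\ge3$
are therefore bounded by the midpoint rule, and elementary integration gives
\begin{equation}
\frac1K\int_0^\infty r|\sigma w|\,dr
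\le\Phi(4.21)+\Phi(7.49)+\frac1\pi\int_{2.9\pi}^\infty\Phi\,dx
<0.180+0.066+0.239=0.485 .
\label{p2}
\end{equation}

Third, let $3\le\lambda\le4.2$. The bound (\ref{lower}) gives
$m\ge\sqrt2\lambda^{3/2}e^{5/(3\lambda)}\ge\sqrt{20e/3}\,\lambda$. Since
$\rho/m\ge(1-\sin\lambda/\lambda)/4\ge0.238$, we have $\rho\ge\lambda$. From
(\ref{fb}), $|F|\le0.231$. For real $s>0$, (\ref{wb}) and $x_j>j\pi$ give
\begin{equation}
\int_0^\infty(1-e^{-sr})|w|\,dr\le
\frac{\sqrt2}\pi\int_0^\infty\frac{s\,dx}{\sqrt x\,(x+s)}=\sqrt{2s}.
\end{equation}
We choose $s=\lambda+12.5\le16.7$. Then $n(s-\lambda)\ge5.26$ by
(\ref{lower}), and the integral in (\ref{limit}) is at most $1.34$. If
$r_0\le1/200$, then $r_0s^2\le1.40$. Inserting (\ref{upper}) and (\ref{ab})
as well, we find
\begin{equation}
\chi(\lambda+12.5)/K\le11.26-3.76\lambda<0\qquad(3\le\lambda\le4.2).
\label{p3}
\end{equation}

We now return to the actual profile (\ref{temp}), for which
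$\tilde p(\lambda)=P\lambda e^{-\lambda l}/(P-\lambda)$. All the functions
averaged in (\ref{ks}) and (\ref{l0}) are analytic for
$0<{\rm Re}\,\lambda<x_1$. We move the path to ${\rm Re}\,\lambda=\gamma$,
with $P<\gamma<x_1$. The pole at $\lambda=P$ gives exactly the exponential
problem just treated, with the intensity factor
$K_\infty=P^2\kappa(P)e^{-Pl}$. We denote the remaining integrals by
$\delta K$, $\delta\sigma$ and $\delta\Lambda_0$.

To prove (i), we take $P\le1/2$ and $\gamma=\pi$. On the line
$\lambda=\pi+iy$ we have $|\tilde p|\le1.2Pe^{-\pi l}$ and
$|\lambda+\sin\lambda|=L\equiv\sqrt{\pi^2+\tau^2}$, where
$\tau=\sinh|y|-|y|$. The inequality $|y|\le\tau+1$ implies
$1+\cosh y\le3L$ and $|\lambda-\sin\lambda|\le4L$. Thus (\ref{trig}) and the
lower bounds on $|m|$ and $|n|$ give
\begin{equation}
|\kappa|\le4.25|\lambda|^{-5/2},\qquad |q|\le4|\lambda|^{-2},\qquad
|qJ/n|\le12/(1+\cosh y).
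\end{equation}
On this line also $|F|<0.8$ and $|A|<1.6$, because $|\lambda-ik|\ge\pi$,
$Q\le Q_a$, and $V/Q=(kSC-S^2)/(kSC-k^2)\le1$. Furthermore
$\kappa(P)\ge(1/2-P^2/24)/4.83>0.1$. Integrating over $y$ and putting
$\epsilon=e^{-(\pi-P)l}/P$, we obtain
\begin{equation}
\frac{|\delta K|}{K_\infty}\le5\epsilon,\quad
\frac{|\partial_l\delta K|}{K_\infty}\le28\epsilon,\quad
\frac{|\delta\sigma|}{K_\infty}\le12\epsilon\,e^{\pi r},\quad
\frac{|\delta\Lambda_0|}{K_\infty}\le54\epsilon .
\end{equation}
The summation used in (\ref{p2}) also gives $\int re^{\pi r}|w|\,dr<3.2$.

Define $l_0$ by $\epsilon=P/5000$, so that $\epsilon\le10^{-4}$ for
$l\ge l_0$. In this range $K$ decreases strictly to zero, and (\ref{p1}) and
(\ref{p2}) yield
\begin{equation}
\Lambda_0>0.04K_\infty,\qquad
\int_0^\infty r|\sigma w|\,dr<0.489K_\infty<K/2 .
\end{equation}
So (\ref{crit}) holds for all $l\ge l_0$. The quantity
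$e^{Pl_0}=(5000/P^2)^{P/(\pi-P)}$ increases on $0<P\le1/2$ and stays below
$6.52$. Hence $K(l_0)>0.015P^2$. If $R\ge400/\mu^2$, then
$\sqrt2/R<0.0142P^2$, so the straight crack has $l>l_0$. This proves (i).

For (ii) and (iii), we let $1/2\le P\le4.2$ and fix $4.2<\gamma<x_1$. On this
line $\kappa=O(|\lambda|^{-5/2})$, $q=O(|\lambda|^{-2})$, $qJ$ decays
exponentially, and $F$ and $A$ are bounded. Relative to $K_\infty$, the
quantities $\delta K$, $\partial_l\delta K$, $\delta\Lambda_0$ and
$e^{-\gamma r}\delta\sigma$ are thus $O(e^{-(\gamma-P)l})$, uniformly in $P$
and $r$. For large $R$ the position $l$ of the straight crack is therefore
continuous in $P$, and it tends to infinity uniformly as $R\to\infty$. In
that limit $\chi/K$ converges to (\ref{limit}) with $\lambda=P$. By
(\ref{p3}), $\chi$ is negative at a positive $s$ when $3\le P\le4.2$. Since
$\chi\to+\infty$ as $s\to+\infty$, it has a positive zero. This proves (ii).

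Now restrict $P$ to $[1/2,3]$. For large $R$, (\ref{p1}) gives
$\Lambda_0/K>0.04$. By (\ref{wb}), $w=O(r^{-3/2})$ at small $r$ and
$w=O(e^{-x_1r})$ at large $r$. For ${\rm Re}\,s\ge0$ the integral in
(\ref{chi}) is then at most a constant times $K\min(|s|,|s|^{1/2})$, with the
constant independent of $P$ and $R$. It follows that $\chi\ne0$ for small
$|s|$, and ${\rm Re}(\chi/s)>0$ for large $|s|$. All zeros with
${\rm Re}\,s\ge0$ thus lie in a fixed annulus
$0<\omega_-\le|s|\le\omega_+$.

Let $P_c$ be the infimum of the unstable values of $P$ in $[1/2,3]$. By
Rouch\'e's theorem these values form a relatively open set, and by (ii) it
contains 3. Hence $P_c<3$. By compactness there is a zero with
${\rm Re}\,s\ge0$ at $P_c$, so that $P_c>1/2$ by (i). This zero cannot have
${\rm Re}\,s>0$, since slightly smaller values of $P$ would then be unstable
too. We conclude that $s=\pm i\omega$ with $\omega_-\le\omega\le\omega_+$,
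which proves (iii).

Finally we turn to the gradual quench (iv). Here
$p(x)=\eta^2p_0(\eta(x+l))$, with $p_0(X)=\tanh X/\cosh^2X$. The functions
averaged in (\ref{ks}) and (\ref{l0}) continue analytically to a narrow strip
$|{\rm Re}\,\lambda|\le\gamma$, with the same decay. To see this, use
$m(\lambda)=M(\lambda)/m(-\lambda)$ and $n(\lambda)=N(\lambda)/n(-\lambda)$,
and move the paths in $F$ and $A$ to ${\rm Re}\,z=-2\gamma$. Hence $K$,
$\Lambda_0$ and $e^{-\gamma r}\sigma(r)$ are integrals of $p(x)$ against
kernels which are $O(e^{-\gamma|x|})$, uniformly in $r$.

The function $p_0$ is bounded, and $|p_0'/p_0|$ is bounded by a constant
$C_1$ for $X\ge0.2$. For all $\eta l\ge0.4$ and all $x$, this gives
\begin{equation}
|p(x)/p(0)-1|\le C_2\,\eta|x|\,e^{C_1\eta|x|},
\end{equation}
with $C_2$ independent of $\eta$ and $l$. The ratios $\Lambda_0/K$ and
$e^{-\gamma r}\sigma/K$ therefore differ by $O(\eta)$ from those of a uniform
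load. The latter obey (\ref{p1}) and (\ref{p2}), by the limit $\lambda\to0$.
So (\ref{crit}) holds for all $\eta l\ge0.4$ when $\eta$ is small. The same
kernel bound gives $K=\eta^2[\kappa(0)p_0(\eta l)+O(\eta)]$ for all $l$, and
$p_0$ has its maximum at $X\simeq0.66$. The foremost root of the Griffith
condition lies at or beyond the maximum of $K$, and thus has $\eta l>0.4$.
This proves (iv).

Let us put these results in dimensional terms. For $W=2.4$~cm and
$D=5\times10^{-3}\ {\rm cm^2/s}$, the interval $1<\mu<6$ corresponds to
velocities between about $0.02$ and $0.13$~mm/s. For $r_0=0$, a rough
evaluation of (\ref{limit}) by hand suggests a limiting threshold near
$\mu=3$, with a wavelength near $W/2$. This last estimate has no error bound
and is not part of the proof. The constant 400 in (i) has not been optimized,
and for glass of this width it exceeds attainable temperature differences.
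The profile (\ref{temp}) also requires a heater far ahead of the tip and
negligible loss of heat to the air. Phase-field models of the quenched strip
\cite{Corson,Recent} are free of these restrictions and would give the most
direct test.

Some questions remain open. We have not shown that the crossing in (iii) is
unique or transversal. For the profile (\ref{temp}), nothing is claimed about
$R<400/\mu^2$, or about arrest positions behind the foremost one. Our
analysis is linear, so it does not exclude wavy cracks of finite amplitude
coexisting with a stable straight one.

To summarize, the oscillation of a strongly quenched crack has a velocity
threshold of order $D/W$, and a gradual quench removes the instability
altogether. The Wiener--Hopf solution for the straight crack goes back to
Marder \cite{Marder}, who judged stability by the sign of the $T$-stress
$\sigma(0)$, following Cotterell and Rice \cite{Cotterell}. That criterion is
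known to disagree with experiment \cite{Ronsin}. By (\ref{sb}) and the bound
on $\delta\sigma$, it would declare every crack in (i) unstable. Adda-Bedia
and Pomeau \cite{Adda} computed $K_{II}$ in the strip for a wavy crack with a
centered tip, and Bouchbinder, Hentschel and Procaccia \cite{Bouchbinder}
studied the law (\ref{law}). The closest work is that of Corson {\it et al.}
\cite{Corson}, who obtained $K_{II}$ for an arbitrary small deflection and
solved the resulting dispersion relation numerically. Our Eq.~(\ref{k2}) is a
rearrangement of their Eq.~(25). What we have added is the reduction
(\ref{limit}) and the bounds which control all modes at once, and with them
the statements (i)--(iv), which to our knowledge are new.

\end{document}
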